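\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumptions}[thm]{Assumptions}

\title{Obstruction cones and the stability of compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

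\begin{document}
\maketitle

\begin{abstract}
Let $\h$ be a subalgebra of a differential graded Lie algebra or $L_\infty$-algebra $\g$, and let $Q\in\h^1$ be a Maurer-Cartan element. Singh and Singh-Zambon proved that Maurer-Cartan elements near $Q$ can be moved into $\h$ by a family of gauge transformations, provided that $\h$ has finite codimension and $H^1(\g/\h)=0$. We replace the first hypothesis by an ellipticity condition, and the second by a necessary and sufficient condition. The latter holds whenever $H^1(\h)\to H^1(\g)$ is surjective and $H^2(\h)\to H^2(\g)$ kills no nonzero obstruction class. A Poisson structure on $\R^3$ shows that surjectivity alone is not enough, which answers a question of Singh.

As an application we prove the conjecture of Crainic and Fernandes on the stability of compact symplectic leaves. It holds in the $C^1$-topology, and with a whole family of leaves in place of the single conjectured one. We also obtain criteria for compact leaves of any dimension and any transverse order of Dirac structures and Lie $n$-algebroids.
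\end{abstract}

\tableofcontents

\section{Introduction}
A Poisson structure, a Dirac structure or a Lie algebroid decomposes its base manifold into leaves, and a small change of the structure may alter this decomposition drastically. One is led to ask:

\emph{Which compact leaves survive every sufficiently small perturbation?}

Crainic and Fernandes \cite{CF} gave cohomological criteria. For a compact symplectic leaf $S$ of a Poisson manifold $(M,\pi)$, let $H^\bullet_{\pi,S}(M)$ be the cohomology of $\Gamma(\wedge^\bullet TM|_S)$ with the differential induced by $[\pi,-]$. Let $H^\bullet_\pi(M,S)$ be the cohomology of its quotient by the de Rham complex of $S$, which is embedded by the dual of $\pi^\sharp$. The projection induces a map
\[
\Phi:H^2_{\pi,S}(M)\to H^2_\pi(M,S).
\]
They proved that if $H^2_\pi(M,S)=0$, then every Poisson structure $C^\kappa$-close to $\pi$, with $\kappa>\frac12\dim S+1$, has leaves near $S$ which are diffeomorphic to $S$. In the introduction of \cite{CF} they conjectured that $\Phi=0$ already guarantees at least one such leaf. To our knowledge this has remained open.

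Dufour and Wade \cite{DW} treated fixed points of higher order. Singh \cite[Theorem 3.20]{Si} traced the results on fixed points back to a single statement about a differential graded Lie algebra $\g$, a subalgebra $i:\h\hookrightarrow\g$ of finite codimension and a Maurer-Cartan element $Q\in\h^1$. If $H^1(\g/\h)=0$, then every Maurer-Cartan element near $Q$ is carried into $\h$ by a family of gauge transformations, parametrized by an open set in $H^0(\g/\h)$. Singh and Zambon \cite[Theorem 2.1]{SZ} extended this to $L_\infty$-algebras, and algebraic applications are given in \cite{Si2}.

Two problems were left open. First, finite codimension excludes leaves of positive dimension. Second, $H^1(\g/\h)=0$ says that $H^1(i)$ is surjective \emph{and} that $H^2(i)$ is injective. Singh asks whether surjectivity suffices \cite[Remark 3.21vi)]{Si}, and Singh and Zambon ask under which conditions it does \cite[Section 2]{SZ}.

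\subsection*{Main results}
In Section \ref{sec:counter} we show that surjectivity of $H^1(i)$ does not suffice, even for zeros of polynomial Poisson structures on $\R^3$. The example suggests considering a cone $\Ob\subseteq H^2(\h)$ of obstructions to deforming $Q$ inside $\h$. In Section \ref{sec:main} we prove the main theorem (Theorem \ref{thm:main}). It applies to $L_\infty$-algebras, and in place of finite codimension it only asks for a Hodge-type decomposition of $\g^1/\h^1$. It states that:
\begin{itemize}
\item[-] the families of gauge transformations exist, uniformly near $Q$, if and only if a certain cone in $H^1(\g/\h)$ is zero;
\item[-] this is the case if $H^1(i)$ is surjective and $\ker H^2(i)\cap\Ob=\{0\}$;
\item[-] the last condition is equivalent to a linear estimate for approximate Maurer-Cartan elements.
\end{itemize}
In Section \ref{sec:fibred} we verify the assumptions for subalgebras defined by vanishing conditions along a compact submanifold. From this we obtain:
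\begin{itemize}
\item[-] a criterion for compact leaves of Dirac structures whose transverse Poisson structure vanishes to order $k$ (Theorem \ref{thm:dirac});
\item[-] the conjecture of Crainic and Fernandes, in the $C^1$-topology and with a family of leaves parametrized by an open set in $H^1_\pi(M,S)$ (Corollary \ref{cor:CF});
\item[-] a criterion for compact leaves of order $k$ of Lie $n$-algebroids (Theorem \ref{thm:lien}).
\end{itemize}
By a converse proved in \cite{CF}, no weaker condition on the first jet of $\pi$ along $S$ can replace $\Phi=0$. Leaves of higher order and positive dimension were also considered in \cite[Section 4]{DW}, but the leaves found there have the right dimension and need not be compact.

Several ingredients are borrowed. Fixing a gauge and then using the Maurer-Cartan equation to remove the remaining error is the method of Kuranishi \cite{Ku}, and it underlies \cite{DW,Si,SZ}. Rescaling errors to produce a cocycle goes back to Thurston \cite{Th}. The condition on $\Ob$ is an analytic counterpart of the smoothness criterion of formal deformation theory \cite{FM}, and the cone is modelled on the normal cone of \cite{BF}. We verify the condition by a semiregularity map in the sense of Bloch \cite{Bl}, see also \cite{IM}. The description of structures near a leaf comes from \cite{Vo,CF,DW2}.

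\section{Surjectivity on $H^1$ does not imply stability}\label{sec:counter}
Let $\g^j=\mathfrak X^{j+1}(\R^3)$ for $j\geq0$, with the Schouten bracket, and let $\h$ consist of the multivector fields vanishing at the origin. This is the pair which governs zeros of Poisson structures in \cite{Si}. Gauge transformations act by diffeomorphisms.

\begin{prop}\label{prop:counter}
The bivector fields
\[
\pi_t=(x^2+y^2+2z^2+t)\big((3x^2+t)\,\partial_y\wedge\partial_z+2y\,\partial_z\wedge\partial_x+2z\,\partial_x\wedge\partial_y\big)
\]
are Poisson, $\pi_0\in\h^1$, and $H^1(\h,[\pi_0,-])\to H^1(\g,[\pi_0,-])$ is surjective. For $t>0$, $\pi_t$ has no zeros, so it is not gauge equivalent to an element of $\h^1$.
\end{prop}
\begin{proof}
Contract with $dx\wedge dy\wedge dz$ to identify bivector fields with $1$-forms. Two bivector fields commute if and only if their $1$-forms satisfy $\alpha\wedge d\beta+\beta\wedge d\alpha=0$. The form of $\pi_t$ is
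\[
\alpha_t=(g+t)\,d(f+tx),\qquad g=x^2+y^2+2z^2,\quad f=x^3+y^2+z^2.
\]
Hence $\alpha_t\wedge d\alpha_t=0$. For $t>0$ the coefficient of $dx$ is positive everywhere.

Suppose that $\alpha_0\wedge d\beta+\beta\wedge d\alpha_0=0$, and write $\beta(0)=a\,dx+b\,dy+c\,dz$. The form $\alpha_0$ vanishes to order $3$ at the origin, and
\[
d\alpha_0=4(xy\,dx\wedge dy+xz\,dx\wedge dz-yz\,dy\wedge dz)+\text{cubic terms}.
\]
The quadratic part of the equation is therefore $cxy-bxz-ayz=0$, so $\beta(0)=0$. Thus every cocycle in $\g^1$ lies in $\h^1$.
\end{proof}

The path $\pi_t$ leaves $\h^1$ only at second order. The path $\tilde\pi_t=\pi_t-t^2\partial_y\wedge\partial_z$ stays in $\h^1$, and
\[
\tfrac12[\tilde\pi_t,\tilde\pi_t]=-t^2[\pi_0,\partial_y\wedge\partial_z]+O(t^3).
\]
The leading coefficient is an obstruction which is nonzero in $H^2(\h)$ and zero in $H^2(\g)$. We will see that, once $H^1(i)$ is surjective, such classes are the only possible cause of instability.

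\section{The main theorem}\label{sec:main}
\subsection{Conventions}
Let $\g$ be a real $L_\infty$-algebra with finitely many nonzero brackets $\ell_m$, of degree $2-m$. We normalize signs so that the curvature of $x\in\g^1$ and the twisted differential are
\[
F(x)=\sum_{m\geq1}\tfrac1{m!}\ell_m(x,\dots,x),\qquad d_x=\sum_{m\geq0}\tfrac1{m!}\ell_{m+1}(x,\dots,x,-).
\]
The set of Maurer-Cartan elements is $MC(\g)=F^{-1}(0)$. The gauge transform of $x$ by $X\in\g^0$ is the value at $t=1$ of the solution of
\begin{equation}\label{eq:gauge}
\dot x_t=-d_{x_t}X,\qquad x_0=x.
\end{equation}
For a differential graded Lie algebra, $F(x)=\partial x+\frac12[x,x]$ and $d_x=\partial+[x,-]$.

Let $i:\h\hookrightarrow\g$ be a graded subspace closed under all brackets, and let $Q\in MC(\h)$. All cohomology is taken with respect to $d=d_Q$. We write $\q=\g/\h$, with differential $\bar d$, and $\bar x\in\q$ for the class of $x$. As in \cite{Si}, $H^0(\q)$ denotes the kernel of $\bar d:\q^0\to\q^1$. The connecting homomorphism is
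\[
\delta:H^1(\q)\to H^2(\h).
\]
Its image is $\ker H^2(i)$, and it is injective if and only if $H^1(i)$ is surjective.

\subsection{Assumptions and statement}
\begin{assumptions}\label{ass}
We are given:
\begin{itemize}
\item[i)] $\g$, $\h$ and $Q$ as above;
\item[ii)] locally convex topologies on $\g^1$ and $\g^2$, not necessarily Hausdorff;
\item[iii)] norms on $\q^0,\q^1,\q^2$, with completions $\hat\q^0,\hat\q^1,\hat\q^2$;
\item[iv)] linear splittings $\sigma_j:\q^j\to\g^j$ for $j=0,1$.
\end{itemize}
They are subject to the following conditions.
\begin{itemize}
\item[a)] The projections $\g^j\to\q^j$ for $j=1,2$, the splitting $\sigma_1$ and the brackets $\ell_m:(\g^1)^m\to\g^2$ are continuous.
\item[b)] The map $\bar d:\q^0\to\q^1$ is bounded and has finite-dimensional kernel. There are bounded operators $h_1:\q^1\to\q^0$, $h_2:\q^2\to\q^1$ and $P:\q^1\to\q^1$, with $P$ of finite rank, such that
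\begin{equation}\label{eq:hodge}
\id_{\q^1}=\bar dh_1+h_2\bar d+P,\qquad \bar dP=0,\qquad P\bar d=0.
\end{equation}
\item[c)] There is an open ball $B\subseteq\hat\q^0$ centred at $0$ such that the gauge transform $x^v$ of $x$ by $\sigma_0(v)$ is defined for all $x\in\g^1$ and $v\in B\cap\q^0$. It is Maurer-Cartan if $x$ is, and $x^v\to Q$ as $(v,x)\to(0,Q)$.
\item[d)] The map $\ev(v,x)=\overline{x^v}$ extends to a continuous map $B\times\g^1\to\hat\q^1$ which is smooth in $v$, and $D_v\ev$ is jointly continuous in the operator norm. If $x\in MC(\g)$ and $\ev(v,x)=0$, then $v\in\q^0$.
\end{itemize}
\end{assumptions}

The gauge equation gives $\ev(0,x)=\bar x$ and $D_v\ev(0,Q)=-\bar d$, and it will not be used otherwise.

By \eqref{eq:hodge}, a cocycle $e\in\q^1$ is exact if and only if $Pe=0$. Moreover $\bar dh_1\bar d=\bar d$ on $\q^0$. Replacing $h_1$ by $h_1\bar dh_1$ preserves \eqref{eq:hodge}, so we assume from now on that $h_1\bar dh_1=h_1$. Then
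\[
\Pi=\id-h_1\bar d
\]
is a bounded projection of $\q^0$ onto $H^0(\q)$ with $\Pi h_1=0$. We extend all bounded operators to the completions.

The next definition is the conclusion of \cite[Theorem 3.20]{Si}, with a parameter set that does not depend on the perturbation.

\begin{defn}\label{def:stable}
We call $Q$ \emph{fully stable} if there are neighborhoods $O$ of $0\in H^0(\q)$ and $\mc U$ of $Q\in MC(\g)$, and a continuous map $\phi:O\times\mc U\to B\cap\q^0$, such that
\[
\phi(0,Q)=0,\qquad \Pi\phi(u,x)=u,\qquad x^{\phi(u,x)}\in\h^1\qquad\text{for all }(u,x)\in O\times\mc U.
\]
\end{defn}
By shrinking $O$ and $\mc U$, one can make $\phi$ take values in any given neighborhood of $0$.

\begin{defn}\label{def:cones}
In this definition, $(\lambda_\alpha)$ stands for an arbitrary net of real numbers.
\begin{itemize}
\item[i)] The \emph{escape cone} $\Esc\subseteq H^1(\q)$ consists of the classes of those cocycles which are limits of nets $\lambda_\alpha\bar x_\alpha$, where $x_\alpha\in MC(\g)$ and $x_\alpha\to Q$.
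\item[ii)] The \emph{obstruction cone} $\Ob\subseteq H^2(\h)$ consists of the classes of those cocycles which are limits of nets $\lambda_\alpha F(y_\alpha)$, where $y_\alpha\in\h^1$ and $y_\alpha\to Q$.
\end{itemize}
\end{defn}
The cone $\Ob$ depends only on $\h$, its topology and $Q$. In particular, it can be computed without knowing $MC(\g)$.

\begin{thm}[Main theorem]\label{thm:main}
Suppose that Assumptions \ref{ass} hold.
\begin{itemize}
\item[i)] $Q$ is fully stable if and only if $\Esc=\{0\}$. In that case $\phi$ can be chosen smooth in $u$, and such that for $x\in\mc U$ every sufficiently small $v\in\q^0$ with $x^v\in\h^1$ equals $\phi(\Pi v,x)$.
\item[ii)] We have $\delta(\Esc)\subseteq\Ob$. Consequently, $Q$ is fully stable if
\begin{equation}\label{eq:star}
H^1(i)\text{ is surjective}\qquad\text{and}\qquad \ker H^2(i)\cap\Ob=\{0\}.\tag{$*$}
\end{equation}
\item[iii)] Condition \eqref{eq:star} holds if and only if there are a continuous seminorm $\mu$ on $\g^2$ and a constant $c$ such that all $x\in\g^1$ near $Q$, Maurer-Cartan or not, satisfy
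\begin{equation}\label{eq:estimate}
\|\bar x\|\leq\mu(F(x))+c\|h_1\bar x\|.
\end{equation}
\end{itemize}
\end{thm}
Note that \eqref{eq:star} is equivalent to $\delta^{-1}(\Ob)=\{0\}$. Part iii) says that \eqref{eq:star} is exactly the condition under which, in the gauge $h_1\bar x=0$, the curvature controls the distance to $\h^1$ linearly.

\subsection{Proof of the main theorem}
We begin with two lemmas on nets.

\begin{lem}\label{lem:expand}
Let $y_\alpha\to Q$ and $z_\alpha\to0$ in $\g^1$. Suppose that every continuous seminorm is eventually bounded on $\lambda_\alpha z_\alpha$. Then
\[
\lambda_\alpha\big(F(y_\alpha+z_\alpha)-F(y_\alpha)-dz_\alpha\big)\to0.
\]
\end{lem}
\begin{proof}
By a), $F(Q+w)=dw+\sum_{m\geq2}F_m(w,\dots,w)$ for finitely many continuous symmetric multilinear maps $F_m$. The expression in the statement is therefore a fixed linear combination of terms $F_m(\lambda_\alpha z_\alpha,w_2,\dots,w_m)$, with $m\geq2$ and each $w_j$ equal to $y_\alpha-Q$ or $z_\alpha$. Each such term tends to zero.
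\end{proof}

\begin{lem}\label{lem:limit}
Let $x_\alpha\to Q$ in $\g^1$. Suppose that $e_\alpha=\lambda_\alpha\bar x_\alpha$ is eventually bounded and that $\lambda_\alpha F(x_\alpha)\to0$.
\begin{itemize}
\item[i)] If $e_\alpha\to e$ in $\q^1$, then $e$ is a cocycle and $\delta[e]\in\Ob$.
\item[ii)] If $\|e_\alpha\|=1$ and $h_1e_\alpha\to0$, then a subnet of $e_\alpha$ converges in $\q^1$ to a cocycle which is not exact.
\end{itemize}
\end{lem}
\begin{proof}
Put $z_\alpha=\sigma_1\bar x_\alpha$ and $y_\alpha=x_\alpha-z_\alpha\in\h^1$. By a), Lemma \ref{lem:expand} applies, and it gives
\begin{equation}\label{eq:key}
d\sigma_1e_\alpha+\lambda_\alpha F(y_\alpha)\to0\quad\text{in }\g^2.
\end{equation}
Since $F(y_\alpha)\in\h^2$, projecting to $\q^2$ yields $\bar de_\alpha\to0$. Also, $\bar d:\q^1\to\q^2$ is bounded by a).

i) It follows that $\bar de=0$. By \eqref{eq:key}, the net $-\lambda_\alpha F(y_\alpha)$ converges to $d\sigma_1e$, which represents $\delta[e]$.

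ii) By \eqref{eq:hodge}, $e_\alpha-Pe_\alpha=\bar dh_1e_\alpha+h_2\bar de_\alpha\to0$. As $P$ has finite rank, a subnet of $Pe_\alpha$ converges to some $e\in P(\q^1)$. Along this subnet $e_\alpha\to e$. Hence $\|e\|=1$ and $Pe=e$, so $e$ is a cocycle which is not exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part i), sufficiency.} Assume that $\Esc=\{0\}$. We claim that there are a neighborhood $\mc U_0$ of $Q$ in $MC(\g)$ and a constant $c$ such that
\begin{equation}\label{eq:mcest}
\|\bar x\|\leq c\|h_1\bar x\|\qquad\text{for all }x\in\mc U_0.
\end{equation}
Otherwise, choose a counterexample $x_\alpha$ for each pair $\alpha=(\mc U_0,c)$, and put $\lambda_\alpha=\|\bar x_\alpha\|^{-1}$. This net satisfies the hypotheses of Lemma \ref{lem:limit}ii), which produces a nonzero class in $\Esc$.

By c), there are a closed ball $B'\subseteq B$ around $0$ and a neighborhood $\mc U$ of $Q$ in $MC(\g)$ such that $x^v\in\mc U_0$ for all $x\in\mc U$ and $v\in B'\cap\q^0$. For these $x$ and $v$, \eqref{eq:mcest} reads
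\begin{equation}\label{eq:evest}
\|\ev(v,x)\|\leq c\|h_1\ev(v,x)\|.
\end{equation}
By density and continuity, \eqref{eq:evest} holds for all $v\in B'$.

Now consider
\[
\Psi:B\times MC(\g)\to\hat\q^0,\qquad\Psi(v,x)=\Pi v-h_1\ev(v,x).
\]
We have $\Psi(0,Q)=0$ and $D_v\Psi(0,Q)=\Pi+h_1\bar d=\id$. Apply Lemma \ref{lem:ift}, shrinking $B'$ and $\mc U$. For $x\in\mc U$ and $u$ in a neighborhood $O$ of $0\in H^0(\q)$, the equation $\Psi(v,x)=u$ has a unique solution $v=\phi(u,x)$ in $B'$. It is continuous in $(u,x)$ and smooth in $u$.

Applying $\Pi$ to the equation gives $\Pi v=u$, and hence $h_1\ev(v,x)=0$. By \eqref{eq:evest}, $\ev(v,x)=0$. By d), $v\in\q^0$, so $x^v$ is defined and lies in $\h^1$. Conversely, if $v\in B'\cap\q^0$ satisfies $x^v\in\h^1$ and $\Pi v\in O$, then $\Psi(v,x)=\Pi v$, so $v=\phi(\Pi v,x)$.

\emph{Part i), necessity.} Let $\phi$ be as in Definition \ref{def:stable}. For $x\in\mc U$ put $v=\phi(0,x)$ and
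\[
r=\ev(v,x)-\ev(0,x)+\bar dv=\bar dv-\bar x.
\]
By d) and the mean value inequality, $\|r\|\leq\epsilon(x)\|v\|$, where $\epsilon(x)\to0$ as $x\to Q$. Since $\Pi v=0$, we have $v=h_1\bar dv=h_1(\bar x+r)$. Thus $\|v\|\leq2\|h_1\|\,\|\bar x\|$ for $x$ near $Q$, and
\[
\|P\bar x\|=\|Pr\|\leq2\epsilon(x)\|P\|\,\|h_1\|\,\|\bar x\|.
\]
Therefore $P$ annihilates every limit as in Definition \ref{def:cones}i), and $\Esc=\{0\}$.

\emph{Part ii).} The inclusion is Lemma \ref{lem:limit}i) with $F(x_\alpha)=0$. Under \eqref{eq:star} it gives $\Esc\subseteq\delta^{-1}(\Ob)=\{0\}$.

\emph{Part iii).} Suppose that no estimate \eqref{eq:estimate} holds. For each triple $\alpha=(\mc U,\mu,c)$, with $\mc U$ a neighborhood of $Q$ in $\g^1$, choose $x_\alpha\in\mc U$ violating it, and put $\lambda_\alpha=\|\bar x_\alpha\|^{-1}$. The triples form a directed set, along which $x_\alpha\to Q$, $\lambda_\alpha F(x_\alpha)\to0$ and $\lambda_\alpha h_1\bar x_\alpha\to0$. The two parts of Lemma \ref{lem:limit} give a nonzero class in $\delta^{-1}(\Ob)$.

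Conversely, assume \eqref{eq:estimate} and take a class in $\delta^{-1}(\Ob)$. It has a representative $\bar z$, with $z\in\g^1$, such that $dz$ is a limit of a net $\lambda_\alpha F(y_\alpha)$, where $y_\alpha\to Q$ in $\h^1$. Subtracting $d\sigma_0h_1\bar z$ from $z$, we arrange that $h_1\bar z=0$.

We may assume that $|\lambda_\alpha|\to\infty$. Indeed, since $F(y_\alpha)\to0$, this is automatic unless $dz$ lies in the closure of $0$, and in that case we take $y_\alpha=Q$ and any $\lambda_\alpha\to\infty$. Then $x_\alpha=y_\alpha-z/\lambda_\alpha$ tends to $Q$, and $\lambda_\alpha F(x_\alpha)\to0$ by Lemma \ref{lem:expand}. Multiplying \eqref{eq:estimate} by $|\lambda_\alpha|$ gives $\|\bar z\|\leq\mu(\lambda_\alpha F(x_\alpha))\to0$. So the class is zero.
\end{proof}

In practice, \eqref{eq:star} is checked by finding a linear map which annihilates all obstructions.

\begin{cor}\label{cor:semireg}
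Suppose that Assumptions \ref{ass} hold. Let $\tau:\h^2\to Z$ be a continuous linear map to a normed space such that $\tau(F(y))=0$ for all $y\in\h^1$ near $Q$. Then $\tau$ induces a map on $H^2(\h)$. If $\tau\circ\delta:H^1(\q)\to Z$ is injective, then $Q$ is fully stable.
\end{cor}
\begin{proof}
For $y\in\h^1$, the polynomial $t\mapsto\tau(F(Q+ty))$ vanishes near $t=0$. So its linear coefficient $\tau(dy)$ is zero. By continuity $\tau$ vanishes on $\Ob$, hence $\delta^{-1}(\Ob)\subseteq\ker(\tau\circ\delta)=\{0\}$.
\end{proof}

\begin{rmk}
\begin{itemize}
\item[]
\item[i)] If $\q^0,\q^1,\q^2$ are finite-dimensional, then b), the continuity of $\sigma_1$ and the last sentence of d) are automatic. The remaining conditions are those of \cite{Si,SZ}, together with the continuity of $D_v\ev$. The latter is not listed there, but is used when the family is constructed by $C^1$-transversality. The theorems of \cite{Si,SZ} are thus the case of finite codimension and $H^1(\q)=0$. The refinement in \cite[Remark 3.21ix)]{Si} is also covered, since $\Esc$ lies in the subspace $H^1_{red}$ defined there.
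\item[ii)] In finite codimension, if the continuity of $D_v\ev$ is dropped, $\Esc=\{0\}$ still gives a solution $v$ with $\Pi v=u$ for every small $u$. Indeed, \eqref{eq:evest} remains valid, and Brouwer's theorem applies to $v\mapsto v-\Psi(v,x)+u$ on a small ball.
\item[iii)] In infinite codimension, b) cannot be omitted. Take $\h=0$, and let $\g^1=\g^2$ be the space of square-summable sequences, with all other degrees zero and $F(x)=(x_j/j-x_j^2)_{j\geq1}$. Then $H^1(\q)=0$. Nevertheless, the $j$-th basis vector divided by $j$ is a nonzero Maurer-Cartan element, and these converge to $Q=0$.
\item[iv)] The equivalence in Theorem \ref{thm:main}i) concerns the full family. A single gauge transformation may exist for other reasons. For example, the zero of $x^3\partial_x\wedge\partial_y$ at the origin persists by the intermediate value theorem.
\end{itemize}
\end{rmk}

\section{Vanishing conditions along a compact submanifold}\label{sec:fibred}
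Our applications have a common form, for which we check Assumptions \ref{ass} once.

Let $\pr:N\to S$ be a vector bundle of rank $r$ over a compact connected manifold, and let $I\subseteq C^\infty(N)$ be the ideal of the zero section. Let $W=\bigoplus_{j\in\mathbb Z}W^j$ be a graded vector bundle over $S$, of finite rank in each degree. Suppose that we are given a splitting $W=\bigoplus_{m\geq0}W_m$ into graded subbundles, where $m$ prescribes an order of vanishing. With the total grading, put
\begin{equation}\label{eq:gh}
\g=\Gamma\big(\pr^*(\wedge T^*S\otimes W)\big),\qquad \h=\bigoplus_{m\geq0}I^m\,\Gamma\big(\pr^*(\wedge T^*S\otimes W_m)\big).
\end{equation}
Trivialize $N$ and $W$ over $U\subseteq S$, and let $\mathsf W$ be the typical fibre of $W$. Elements of $\g$ become forms on $U$ with values in $\mc G=C^\infty(\R^r,\mathsf W)$. Elements of $\h$ are those with values in the subspace $\mc H$ of functions whose $\mathsf W_m$-component vanishes to order $m$ at $0$ for every $m$. We write $(s,y)$ for points of $U\times\R^r$, and $d_U$ for the de Rham differential in $s$.

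\begin{defn}\label{def:fibred}
A differential graded Lie algebra structure $(\partial,[-,-])$ on $\g$ is \emph{fibred of order $\kappa\geq1$} if the following hold.
\begin{itemize}
\item[i)] We have $W^j=W^j_0$ for $j<0$, and $W^0=W^0_0\oplus W^0_1$ with $W^0_1=N$. Moreover $W^j_m=0$ if $j\leq2$ and $m>\kappa$.
\item[ii)] $S$ is covered by trivializations in which the bracket is the $\Omega(U)$-bilinear extension of a graded Lie bracket on $\mc G$. The value $[f,f'](y)$ is a fixed bilinear function of the $1$-jets of $f$ and $f'$ at $y$. The subspace $\mc H$ is a subalgebra, and $[v,f]$ is the directional derivative $\partial_vf$ for constant $v\in\R^r=\mathsf W^0_1$.
\item[iii)] In these trivializations $\partial=d_U+[\gamma_U,-]$, where $\gamma_U$ is an $\mc H$-valued form of total degree $1$.
\end{itemize}
\end{defn}

Then $\h$ is a differential graded Lie subalgebra, and we take $Q=0$. Taylor expansion along the fibres identifies
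\[
\q=\Omega(S,J),\qquad J=\bigoplus_{0\leq l<m}\Sym^lN^*\otimes W_m.
\]
In particular $\q^0=\Gamma(N)$, and $\q$ is zero in negative degrees. For $\sigma_0$ and $\sigma_1$ we take the lifts to fibrewise polynomial sections.

Fix metrics, a volume density and a number $p>\max\{2,\dim S\}$. We give $\q^0,\q^1,\q^2$ the Sobolev norms of $W^{1,p}$, $L^p$ and $W^{-1,p}$ respectively. Write $j^lx$ for the collection of derivatives of $x$ \emph{along the fibres} of order at most $l$. We topologize $\g^1$ by the seminorms
\[
|x|_R=\Big\|\,s\mapsto\max_{|y|\leq R}|j^\kappa x(s,y)|\,\Big\|_{L^p(S)},\qquad R>0,
\]
and $\g^2$ by the single seminorm $z\mapsto\big\|(j^{\kappa-1}z)|_S\big\|_{W^{-1,p}}$. The topology on $\g^1$ is weaker than the compact-open $C^\kappa$-topology.

\begin{prop}\label{prop:fibred}
If $\g$ is fibred of order $\kappa$, these data satisfy Assumptions \ref{ass}. Writing $T_v(s,y)=(s,y+v(s))$, the gauge action of $v\in\Gamma(N)$ is given by
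\begin{equation}\label{eq:transl}
\gamma_U+x^v=T_v^*(\gamma_U+x)-d_Uv.
\end{equation}
\end{prop}
\begin{proof}
All estimates are made in finitely many relatively compact trivializing charts covering $S$.

a) The projections are continuous because only Taylor coefficients of order less than $\kappa$ occur in $\q^1$ and $\q^2$. The continuity of $\sigma_1$ is clear. Along $S$, $j^{\kappa-1}(\partial x)$ is the sum of $d_U(j^{\kappa-1}x|_S)$ and a linear expression in $j^\kappa x|_S$ with smooth coefficients. Both are bounded in $W^{-1,p}$ by a multiple of $|x|_1$. Similarly, $j^{\kappa-1}[x,x']|_S$ is bilinear in $j^\kappa x|_S$ and $j^\kappa x'|_S$, so its $L^{p/2}$-norm is at most a multiple of $|x|_1|x'|_1$. Now use Lemma \ref{lem:analysis}i).

b) The operator induced by $[\gamma_U,-]$ on $\q$ is $\Omega(U)$-linear. Hence $\bar d$ equals $d_U$ up to terms of order zero. Its symbol at $\xi\in T^*S$ is $\xi\wedge-$, so $(\q,\bar d)$ is an elliptic complex, and Lemma \ref{lem:analysis}ii) applies.

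c) For $\gamma_t=\gamma_U+x_t$, equation \eqref{eq:gauge} reads $\dot\gamma_t=\partial_v\gamma_t-d_Uv$. This transport equation has the unique smooth solution $\gamma_t=T_{tv}^*\gamma_0-t\,d_Uv$, which proves \eqref{eq:transl}. The curvature satisfies
\[
\tfrac{d}{dt}F(x_t)=-d_{x_t}^2v=[v,F(x_t)]=\partial_vF(x_t),
\]
so $F(x^v)=T_v^*F(x)$, and Maurer-Cartan elements are preserved. By Lemma \ref{lem:analysis}i) we can choose $B$ so that $\sup|v|\leq1$ for all $v\in B$. From $x^v=T_v^*x+(T_v^*\gamma_U-\gamma_U)-d_Uv$ we get
\[
|x^v|_R\leq|x|_{R+1}+c_R\|v\|_{W^{1,p}},
\]
which gives the continuity at $(0,0)$.

d) By \eqref{eq:transl}, $\ev(v,x)$ is the sum of $-d_Uv$ and a section whose components are fibre derivatives of $\gamma_U+x$ of order less than $\kappa$, evaluated at $(s,v(s))$. This makes sense for $v\in W^{1,p}$. For fixed $x$ it is smooth in $v$, because $W^{1,p}$ embeds in the continuous sections, on which composition with a smooth map is smooth. Differentiating in $v$ costs one more fibre derivative, so
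\[
\|\ev(v,x)-\ev(v,x')\|+\|D_v\ev(v,x)-D_v\ev(v,x')\|\leq c\,|x-x'|_1
\]
uniformly in $v\in B$. Joint continuity follows.

Finally, suppose that $\ev(v,x)=0$. The component of this equation in $\Omega^1(S,N)$ is
\begin{equation}\label{eq:horizontal}
d_Uv=\Gamma'(s,v(s)),
\end{equation}
where $\Gamma'$ is the corresponding component of $\gamma_U+x$. The right hand side is continuous, so $v$ is $C^1$. By induction, $v$ is smooth.
\end{proof}

\begin{rmk}\label{rmk:smooth}
In this setting the sections $\phi(u,x)$ of Theorem \ref{thm:main} are jointly smooth in $(u,s)$. Indeed, the value at a point $s_0$ is smooth in $u$, and the values near $s_0$ are obtained from it by integrating \eqref{eq:horizontal} along rays.
\end{rmk}

\section{Compact leaves of Poisson and Dirac structures}\label{sec:dirac}
Let $L\subseteq TM\oplus T^*M$ be a Dirac structure and $S$ a compact leaf. A small transversal to $S$ inherits a Poisson structure, whose germ is independent of the choices up to isomorphism \cite{DW2}. We say that $S$ has \emph{order $k\geq1$} if the $(k-1)$-jet of this transverse Poisson structure vanishes at $S$. Every leaf has order $1$.

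\subsection{The ingredients}
\begin{itemize}
\item[i)] Take a tubular neighborhood of $S$ with vertical bundle $V$, and consider the Dirac structure $K=V\oplus V^\circ$. Along $S$ we have $L\cap K=0$. Let $N$ be an open disc bundle whose closure is compact and lies in the region where $L\cap K=0$. After a radial reparametrization, $\pr:N\to S$ is a vector bundle and $K\cong\pr^*(N\oplus T^*S)$.

We use the following facts from \cite{LWX,Ro}. For transverse Dirac structures $L$ and $K\cong L^*$, the Lie algebroid differential $d_L$ and the Schouten bracket of $K$ make $\Gamma(\wedge^{\bullet+1}K)$ a differential graded Lie algebra. Taking graphs identifies its Maurer-Cartan elements with the Dirac structures transverse to $K$. The differential belonging to the graph of $x$ is $d_L+[x,-]$.

We take $\g=\Gamma(\wedge^{\bullet+1}K)$ with $\partial=d_L$. It has the form \eqref{eq:gh} with $W^j=\wedge^{j+1}N$. A Dirac structure $L'$ near $L$ restricts on $N$ to the graph of a Maurer-Cartan element $x$, and $L'\mapsto x$ is continuous in each $C^\kappa$-topology.

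\item[ii)] Over $U\times\R^r$, apply the same facts to $TU\oplus T^*\R^r$ in place of $L$. The differential is then $d_U$, and the bracket extends the Schouten bracket of $\mc G=\mathfrak X^{\bullet+1}(\R^r)$. So $L$ is the graph of an element $\gamma_U$, we have $\partial=d_U+[\gamma_U,-]$, and $L'$ is the graph of
\[
\gamma_U+x=\omega'+\Gamma'+\pi'\in\Omega^2(U,\mc G^{-1})\oplus\Omega^1(U,\mc G^0)\oplus\Omega^0(U,\mc G^1).
\]
These are the geometric data of \cite{Vo,CF,DW2}. The bivector field $\pi'$ is the Poisson structure induced on the fibres. The tangent spaces to the leaves of $L'$ are spanned by the vectors $\partial_{s^a}+\Gamma'(\partial_{s^a})$ and the image of $(\pi')^\sharp$.

\item[iii)] Assign to $W^{-1}$ the order $m=0$, and to $W^j$ the order $m=j(k-1)+1$ for $j\geq0$. The Schouten bracket of fields vanishing to orders $m$ and $m'$ vanishes to order $m+m'-1$. Bracketing with a function does not lower the order of vanishing. Hence $\mc H$ is a subalgebra.

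By ii) and \eqref{eq:transl}, for $x\in MC(\g)$ and $v\in\Gamma(N)$,
\begin{equation}\label{eq:leaf}
x^v\in\h^1\iff\text{the graph of $v$ is a leaf of order $k$ of $L'$.}
\end{equation}
Indeed, both sides say that \eqref{eq:horizontal} holds and that $j^{k-1}\pi'$ vanishes along the graph. Likewise, if $S$ has order $k$, then $\gamma_U$ is $\mc H$-valued. So $\g$ is fibred of order $2k-1$.

\item[iv)] Let $\mathrm{res}:\h^j\to\Omega^{j+1}(S)$ take the $W^{-1}$-component and restrict it to the zero section. The $\mc G^{-1}$-component of a bracket of $\mc H$-valued forms comes from $[\mc H^0,\mc G^{-1}]$. It vanishes at $y=0$, because the vector fields in $\mc H^0$ do. Therefore
\begin{equation}\label{eq:res}
\mathrm{res}[z,z']=0,\qquad\mathrm{res}(\partial z)=d_{dR}\,\mathrm{res}(z)\qquad\text{for }z,z'\in\h.
\end{equation}
With $\mathfrak k=\ker(\mathrm{res})$ we obtain a short exact sequence of complexes
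\begin{equation}\label{eq:ses}
0\to\Omega^{\bullet+1}(S)\to\g/\mathfrak k\to\q\to0.
\end{equation}
Its connecting homomorphism is $\delta_S=\mathrm{res}\circ\delta:H^1(\q)\to H^3_{dR}(S)$.
\end{itemize}

\subsection{Applying the main theorem}
\begin{thm}\label{thm:dirac}
Let $S$ be a compact leaf of order $k$ of a Dirac structure $L$. Assume that
\[
\delta_S:H^1(\q)\to H^3_{dR}(S)
\]
is injective, or equivalently that $H^1(\g/\mathfrak k)\to H^1(\q)$ is zero. Then for every neighborhood of $S$ there is a $C^{2k-1}$-neighborhood $\mc U$ of $L$ with the following property. Every Dirac structure $L'\in\mc U$ has a family of leaves of order $k$ in the given neighborhood, all diffeomorphic to $S$.

The family is smoothly parametrized by a fixed neighborhood of $0\in H^0(\q)$ and depends continuously on $L'$. It contains every leaf of order $k$ of $L'$ which is the graph of a sufficiently $C^1$-small section of $N$.
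\end{thm}
\begin{proof}
Assumptions \ref{ass} hold by Proposition \ref{prop:fibred}. By Lemma \ref{lem:analysis}iii), the $W^{-1,p}$-norm induces a norm on $Z=\Omega^3(S)/d_{dR}\Omega^2(S)$. The map $\tau:\h^2\to Z$ induced by $\mathrm{res}$ is continuous. For $y\in\h^1$, \eqref{eq:res} gives
\[
\mathrm{res}(F(y))=d_{dR}\,\mathrm{res}(y),
\]
so $\tau(F(y))=0$. Moreover, $\tau\circ\delta$ is $\delta_S$ followed by the inclusion $H^3_{dR}(S)\subseteq Z$. Corollary \ref{cor:semireg} shows that $Q=0$ is fully stable. The assertions now follow from Theorem \ref{thm:main}i), \eqref{eq:leaf} and Remark \ref{rmk:smooth}. Here we use that the norm of $\q^0$ dominates the supremum norm and is dominated by the $C^1$-norm.
\end{proof}

Geometrically, $\delta_S$ measures the failure of the $2$-form on an approximate leaf to be closed. The proof uses that this failure is always an exact $3$-form.

\begin{cor}[Conjecture of Crainic and Fernandes]\label{cor:CF}
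Let $S$ be a compact symplectic leaf of a Poisson manifold $(M,\pi)$, and assume that $\Phi:H^2_{\pi,S}(M)\to H^2_\pi(M,S)$ is zero. Then every Poisson structure sufficiently $C^1$-close to $\pi$ has, in any prescribed neighborhood of $S$, a family of symplectic leaves diffeomorphic to $S$. The family is smoothly parametrized by a neighborhood of $0\in H^1_\pi(M,S)$.
\end{cor}
\begin{proof}
Let $L\cong T^*M$ be the graph of $\pi$, and take $k=1$. Then $\mathfrak k=I\g$, so $\g/\mathfrak k$ is the complex $\Gamma(\wedge^{\bullet+1}L^*|_S)$ of the restricted Lie algebroid $T^*M|_S$. It computes $H^{\bullet+1}_{\pi,S}(M)$. A covector $\xi\in V^\circ\subseteq K$ pairs with an element of $L$ by evaluation on its anchor. Hence the first map in \eqref{eq:ses} is induced by the dual of $\pi^\sharp:T^*M|_S\to TS$. It follows that $H^j(\q)=H^{j+1}_\pi(M,S)$, and that $H^1(\g/\mathfrak k)\to H^1(\q)$ is $\Phi$. Apply Theorem \ref{thm:dirac}.
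\end{proof}

\begin{rmk}
The map $\Phi$ depends only on the first jet of $\pi$ along $S$. By \cite[Theorem 2.3]{CF}, if $\pi$ is isomorphic near $S$ to its first order model and $S$ is stable, then $\Phi=0$. Together with Corollary \ref{cor:CF}, this shows that $S$ is stable for \emph{all} Poisson structures near $S$ with a given first jet if and only if $\Phi=0$. On the other hand, Proposition \ref{prop:counter} shows that $H^2_{\pi,S}(M)$ cannot be replaced in the hypothesis by the Poisson cohomology $H^2_\pi(M)$.
\end{rmk}

\subsection{Examples}
\begin{exmp}
Let $(S,\omega)$ be a compact connected symplectic manifold and $\eta$ a closed $2$-form. On $M=S\times(-\epsilon,\epsilon)$ consider the Poisson structure with leaves $(S\times\{y\},\omega+y\eta)$. Here $\gamma_U=\pm(\omega+y\eta)$, and $\q=\Omega^\bullet(S)\otimes\partial_y$ is the de Rham complex. The map $\delta_S$ is, up to sign,
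\[
[\eta]\cup-:H^1_{dR}(S)\to H^3_{dR}(S).
\]
If $S$ is K\"ahler of real dimension at least $4$ and $\eta=\omega$, it is injective by the hard Lefschetz theorem. So every $C^1$-close Poisson structure has a one-parameter family of leaves diffeomorphic to $S$.

When $b_1(S)>0$, for instance for $S=T^4$, we have $H^2_\pi(M,S)\neq0$, and the criterion of \cite{CF} does not apply. The leaf is not even stable for the underlying foliation: if $\beta$ is a closed $1$-form on $S$ which is not exact, then $\ker(dy-t\beta)$ has no compact leaves for $t\neq0$.
\end{exmp}

\begin{exmp}
Let $\pi_0$ be a Poisson structure on $\R^r$ whose $(k-1)$-jet vanishes at $0$, and take its product with a compact connected symplectic manifold $S$. Then $\q=\Omega(S)\otimes D$, where $D=(\mc G/\mc H,\overline{[\pi_0,-]})$ is the finite-dimensional complex attached to the fixed point in \cite{Si}. Hence
\[
H^1(\q)=H^1(D)\oplus\big(H^1_{dR}(S)\otimes H^0(D)\big).
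\]
The hypothesis of Dufour and Wade is equivalent to $H^1(D)=0$, see \cite{Si}. If in addition $b_1(S)=0$ or $H^0(D)=0$, then $S\times\{0\}$ persists as a compact leaf of order $k$. The example on $\R^2\times T^2$ in \cite[Section 4]{DW} shows that some additional condition is needed.
\end{exmp}

\section{Compact leaves of Lie $n$-algebroids}\label{sec:lien}
Let $E=\bigoplus_{l=1}^nE_l[l-1]$ be a graded vector bundle over $M$. A Lie $n$-algebroid structure on $E$ is a derivation $Q_E$ of $\Gamma(\Sym(E^*[-1]))$ of degree $1$ which squares to zero. Its anchor $\rho:E_1\to TM$ is defined by $Q_Ef=\rho^*df$. Let $S$ be a compact leaf.

\subsection{The ingredients}
\begin{itemize}
\item[i)] Choose $N$ as in Section \ref{sec:dirac}, now so that $d\pr\circ\rho:E_1\to\pr^*TS$ is surjective on its closure. Let $A\to S$ be the graded bundle with $A_1=\ker(\rho|_S)$ and $A_l=E_l|_S$ for $l>1$. Near the closure of $N$, choose a graded bundle map $\theta:E\to\pr^*A$ which is an isomorphism on the kernel of $d\pr\circ\rho$. For every structure $Q'$ near $Q_E$, with anchor $\rho'$, the map
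\begin{equation}\label{eq:normal}
(d\pr\circ\rho',\theta):E|_N\to\pr^*(TS\oplus A)
\end{equation}
is an isomorphism. It transports $Q'$ to a derivation $\tilde Q'$ of
\[
\mc A=\Gamma\big(\pr^*(\wedge T^*S\otimes\Sym(A^*[-1]))\big).
\]
By construction $\tilde Q'f=df$ for $f\in C^\infty(S)$. As $\tilde Q'$ squares to zero, it restricts to the de Rham differential on $\Omega(S)\subseteq\mc A$.

\item[ii)] Let $\g$ consist of the derivations of $\mc A$ which vanish on $\Omega(S)$, with $\partial=[\tilde Q_E,-]$. Then $x=\tilde Q'-\tilde Q_E$ is a Maurer-Cartan element. An element of $\g$ is determined by its restrictions to $\Gamma(N^*)$ and $\Gamma(A^*[-1])$, which are arbitrary $C^\infty(S)$-linear maps to $\mc A$. So $\g$ has the form \eqref{eq:gh} with
\[
W=\Sym(A^*[-1])\otimes(N\oplus A[1]).
\]
These restrictions of $\tilde Q'$ are obtained by applying $Q'$ to fixed elements and using the inverse of \eqref{eq:normal}. No derivative of $\rho'$ occurs, so $Q'\mapsto x$ is continuous in each $C^\kappa$-topology.

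\item[iii)] Locally $\tilde Q'=d_U+\gamma_U+x$, and $\mc G$ is the graded Lie algebra of vector fields on the graded manifold $\R^r\times\mathsf A[1]$, where $\mathsf A$ is the typical fibre of $A$. The component of $\gamma_U+x$ of form degree $0$ is the transverse Lie $n$-algebroid structure on the fibres of $N$. The image of $\rho'$ is spanned by the vectors $\partial_{s^a}+\Gamma'(\partial_{s^a})$, with $\Gamma'$ as in \eqref{eq:horizontal}, and the image of the transverse anchor.

We say that a leaf which is the graph of a section of $N$ has \emph{order $k$} if, along it, the transverse anchor vanishes to order $k$ and the transverse brackets vanish to order $k-1$. For $k=1$ this is no condition. For $n=1$ it means that the transverse Lie algebroids have fixed points of order $k$ in the sense of \cite{DW,Si}.

\item[iv)] In $W^j$, assign the order $j(k-1)+1$ to the summand containing $N$, which only occurs for $j\geq0$. Assign the order $\max\{j(k-1),0\}$ to the other summand. If $y$ has weight $1$, $\partial_y$ has weight $-1$, and the coordinates on $\mathsf A[1]$ have weight $0$, then $\mc H^j$ consists of the vector fields of degree $j$ and weight at least $j(k-1)$. Weights add under the bracket, so $\mc H$ is a subalgebra. If $S$ has order $k$, then $\g$ is fibred of order $2k-1$. By iii) and \eqref{eq:transl}, the equivalence \eqref{eq:leaf} holds with $Q'$ in place of $L'$.
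\end{itemize}

\subsection{Applying the main theorem}
Proposition \ref{prop:fibred} and Theorem \ref{thm:main} now give the following.

\begin{thm}\label{thm:lien}
Let $S$ be a compact leaf of order $k$ of a Lie $n$-algebroid $(E,Q_E)$. Assume that $H^1(\q)=0$, or more generally that \eqref{eq:star} holds. Then every Lie $n$-algebroid structure sufficiently $C^{2k-1}$-close to $Q_E$ has, in any prescribed neighborhood of $S$, a family of leaves of order $k$ diffeomorphic to $S$. The family is smoothly parametrized by a neighborhood of $0\in H^0(\q)$.
\end{thm}

For $n=k=1$, $\q$ is the complex of $E|_S$ with values in the Bott representation on $N$. We then recover the orbit stability theorem of \cite{CF}, with the $C^1$-topology in place of the $C^\kappa$-topology for $\kappa>\frac12\dim S$. For $n=1$ and $S$ a point, we recover the theorem on fixed points of order $k$ of Lie algebroids from \cite{DW,Si}.

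\appendix
\section{Auxiliary lemmas}
Both lemmas are standard.

\begin{lem}\label{lem:ift}
Let $B$ be an open ball around $0$ in a Banach space $X$, and let $T$ be a topological space. Let $\Psi:B\times T\to X$ be continuous and smooth in the first variable, with $D_v\Psi$ continuous. Assume that $\Psi(0,t_0)=0$ and $D_v\Psi(0,t_0)=\id$. For every sufficiently small closed ball $B'$ around $0$ and all $(u,t)$ near $(0,t_0)$, the equation $\Psi(v,t)=u$ has a unique solution $v=\phi(u,t)\in B'$. The map $\phi$ is continuous, and smooth in $u$.
\end{lem}
\begin{proof}
Let $\epsilon$ be the radius of $B'$. For small $\epsilon$ and $(u,t)$ near $(0,t_0)$ we have $\|D_v\Psi-\id\|\leq\frac12$ on $B'$, $\|\Psi(0,t)\|<\epsilon/4$ and $\|u\|<\epsilon/4$. Then $v\mapsto v-\Psi(v,t)+u$ is a contraction of $B'$ into its interior. Continuity follows from
\[
\|\phi(u,t)-\phi(u',t')\|\leq2\|\Psi(\phi(u,t),t')-u'\|,
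\]
and smoothness from the inverse function theorem.
\end{proof}

\begin{lem}\label{lem:analysis}
Let $S$ be a compact manifold and $\max\{2,\dim S\}<p<\infty$.
\begin{itemize}
\item[i)] There are continuous inclusions of $W^{1,p}$ in the continuous sections, and of $L^{p/2}$ in $W^{-1,p}$.
\item[ii)] An elliptic complex $(\q,\bar d)$ of first order differential operators on $S$ satisfies Assumption \ref{ass}b) for the norms of $W^{1,p}$, $L^p$ and $W^{-1,p}$ in degrees $0$, $1$ and $2$.
\item[iii)] The exact forms are closed in $\Omega^\bullet(S)$ for the $W^{-1,p}$-norm.
\end{itemize}
\end{lem}
\begin{proof}
i) The first inclusion is the Sobolev embedding. The second is dual to the Sobolev embedding of $W^{1,p'}$ in $L^{(p/2)'}$, where primes denote conjugate exponents. It holds because $1-\frac2p>1-\frac1p-\frac1{\dim S}$. If $S$ is a point there is nothing to prove.

ii) By Hodge theory \cite[Chapter IV]{We}, $\id=\bar d\bar d^*G+\bar d^*G\bar d+P$. Here $P$ is the orthogonal projection onto the finite-dimensional space of smooth harmonic sections, and the Green operator $G$ is pseudodifferential of order $-2$. Pseudodifferential operators of order $-1$ are bounded from $W^{l,p}$ to $W^{l+1,p}$ \cite[Chapter 13]{Ta}. So we can take $h_1$ and $h_2$ to be $\bar d^*G$ in degrees $1$ and $2$.

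iii) For the de Rham complex, the exact forms are the kernel of the operator $\id-d_{dR}d_{dR}^*G$. It has order zero, so it is bounded on $W^{-1,p}$.
\end{proof}

\end{document}
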